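# De Rham prismatic crystals on regular formal schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Min and Wang identified $\mathbb B_{\rm dR}^+$-crystals on the (log) prismatic site of $\mathcal O_K$ with nearly de Rham representations. They later extended this to smooth and semistable formal $\mathcal O_K$-schemes, still with perfect residue field. We prove the classification and the comparison of cohomology for every $p$-torsion-free regular $p$-adic formal scheme whose special fibre is $F$-finite. The condition on Sen weights is governed by a Fitting ideal, and it suffices to check it at the generic points of the special fibre. The main step is an integral comparison whose error is bounded independently of ramification.

## 1. Introduction

### 1.1. Previous results

Put $\mathbb B_m=\mathcal O_\Delta[1/p]/\mathcal I^m$ and $\mathbb B_\infty=\mathbb B_{\rm dR}^+=\varprojlim\mathbb B_m$. Let $K$ be a complete discretely valued field of mixed characteristic with perfect residue field, uniformizer $\pi$ and Eisenstein polynomial $E$.

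The main theorem of [GMW1] identifies $\mathbb B_m$-crystals on $\mathcal O_K$ with the semilinear $G_K$-representations over $\mathbf B_{\rm dR}^+/t^m$ whose Sen weights lie in $\mathbb Z+E'(\pi)^{-1}\mathfrak m_{\overline K}$. On the log site, $E'(\pi)$ is replaced by $\pi E'(\pi)$. In both cases prismatic and Galois cohomology agree. The case $m=1$ is in [GMW2] and [AHLB1].

This theorem has since been extended in three ways.

- Liu [Liu] treats perfect complexes on $\mathcal O_K$.
- Anschütz, Heuer and Le Bras [AHLB2, AHLB3] treat smooth formal $\mathcal O_K$-schemes for $m=1$.
- Gao, Min and Wang [GMW3, Theorem 1.4] treat all $m$, for smooth formal $\mathcal O_K$-schemes and for semistable ones with their log structure.

To my knowledge, the last result covers the most general bases treated so far. In related directions, [QY] studies Hodge–Tate crystals relative to a base prism, and [ALRS] describes v-bundles by an analytic stack attached to the generic fibre.

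### 1.2. New results

Let $X$ be a $p$-adic formal scheme, locally of the form $\operatorname{Spf}R$, where $R$ is **regular and $p$-torsion-free, and the Frobenius of $R/p$ is finite**. Let $Z\subset X$ be a reduced normal crossings divisor contained in the special fibre. It may be empty.

Let $X_\Delta$ be the absolute prismatic site. If $Z\ne\emptyset$, we mean the log prismatic site [Kos] in its strict form, as in [GMW1, GMW3]. Its objects are bounded integral log prisms $(B,J,M_B)$ with a strict map $\operatorname{Spf}B/J\to X$.

Let $X_v$ be the v-site of affinoid perfectoid pairs $(S,S^+)$ over $\mathbb Q_p$ with a map $\operatorname{Spf}S^+\to X$. As in [GMW1], $\operatorname{Vect}$ denotes compatible systems of finite projective modules. Evaluation on $A_{\inf}(S^+)$ gives the *realization functor*
$$\operatorname{Vect}(X_\Delta,\mathbb B_m)\longrightarrow\operatorname{Vect}(X_v,\mathbb B_m).$$

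The integer $n=\dim\mathcal O_{X,x}+\log_p[k(x):k(x)^p]$ is locally constant on $X$, as Lemma 2.2 shows. Define the *different* of $(X,Z)$ as
$$\mathfrak d=\operatorname{Fitt}_{n-1}\widehat\Omega^1_{X/\mathbb Z_p}(\log Z)\subset\mathcal O_X .$$

A *test point* is a map $y:\operatorname{Spf}\mathcal O_L\to X$, where $L$ is a complete discretely valued field of mixed characteristic with perfect residue field. We will see that $\mathfrak d\mathcal O_L\neq0$. We call $W\in\operatorname{Vect}(X_v,\mathbb B_m)$ *nearly de Rham at $y$* if the Sen weights of the $G_L$-representation $y^*W/t$ lie in
$$\mathbb Z+(\mathfrak d\mathcal O_L)^{-1}\mathfrak m_{\overline L}.$$

**Theorem A.** *Let $1\le m\le\infty$.*

1. *Realization is fully faithful. It is exact, and so is its inverse on the essential image. If $\mathcal M$ has realization $W$, then $R\Gamma(X_\Delta,\mathcal M)\simeq R\Gamma(X_v,W)$.*
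2. *For $W\in\operatorname{Vect}(X_v,\mathbb B_m)$ the following are equivalent:*
   - *(a) $W$ is the realization of a crystal;*
   - *(b) $W$ is nearly de Rham at every test point;*
   - *(c) for each generic point of the special fibre, $W$ is nearly de Rham at one test point whose closed point maps to it.*

*If $X$ is locally of finite type over $\mathcal O_K$, it also suffices to use the test points with $L/K$ finite.*

For $X$ smooth over $\mathcal O_K$ and $Z=\emptyset$, we have $\mathfrak d=(E'(\pi))$. In the semistable log case, $\mathfrak d=(\pi E'(\pi))$. So Theorem A contains the classifications by local systems in [GMW1, GMW3]. It also covers the following new cases.

- **Regular models with arbitrary special fibre**, which may be non-reduced or badly singular. The ideal $\mathfrak d$ need not be principal: for $uv=p$ and $Z=\emptyset$ it is $(u,v)$.
- **Imperfect residue fields** of finite $p$-degree. Here $E'(\pi)$ can give the wrong bound. If $C_0$ is a Cohen ring of $\mathbb F_p(\tau)$ and $R=C_0[\pi]/(\pi^p-p\tau)$, then $\mathfrak d=(p)$, while $E'(\pi)=p\pi^{p-1}$.
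- **Complete regular local rings** of mixed characteristic with $F$-finite residue field, given the $p$-adic topology.

Étale locally, $X$ has a *frame* with $n$ coordinates (§2). Theorem A rests on the following integral statement.

**Theorem B.** *Suppose $X$ has a frame with $n$ coordinates. Let $\mathcal E\in\operatorname{Vect}(X_\Delta,\mathcal O_\Delta/\mathcal I)$, and put $\mathcal E^+(S,S^+)=\mathcal E(A_{\inf}(S^+))$. Then $p^{6n+2}$ kills every cohomology group of the cone of*
$$R\Gamma(X_\Delta,\mathcal E)\longrightarrow R\Gamma(X_v,\mathcal E^+).$$

For $\mathcal O_K$ this gives the bound $p^8$, for all $K$ and all $\mathcal E$. Explicit torsion bounds for Tate twists over $K$ were obtained in [BSSW].

### 1.3. Method and credit

We show that all iterates of Frobenius are invertible on Hodge–Tate cohomology up to one fixed power of $p$, and then pass to the perfection. This replaces the usual decompletion by normalized traces.

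Several ingredients adapt known ideas. The group $G$ of §2.4 is from [BL, §9]. Bases like those of Lemma 2.4 occur in [AKN]. Lemma 3.2 follows the pattern of [BdJ] and [BS, Lemma 5.4]. Proposition 3.4 is an analogue, with coefficients and log structure, of the $F$-smoothness of regular rings [BM]. The map $V$ in §3 is modelled on [BS, §15]. The use of period sheaves follows [AHLB1, GMW3]. The versions we need are all proved below.

We use the following standard results.

**(I1)** Let $(B,J)$ be a bounded prism and $B'$ a completely flat $\delta$-$B$-algebra. Let $z$ be a sequence in $B'$ that is completely regular relative to $B$. The prismatic envelope $B'\{z/J\}^\wedge$ is completely flat over $B$ and commutes with base change in $B$ [BS, Proposition 3.13]. If $B'$ is a $p$-torsion-free $\delta$-ring and $z$ is regular modulo $p$, then $B'\{\varphi(z)/p\}$ is the divided power (PD) envelope of $(z)$ [BS, Corollary 2.39].

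**(I2)** The completed perfection of a prism is the universal perfect prism under it, and perfect prisms are equivalent to perfectoid rings [BS, 3.9, 3.10]. If $S_0$ is a $p$-torsion-free perfectoid ring, then $S_0[1/p]$ is perfectoid and $S_0\to S_0[1/p]^\circ$ is an almost isomorphism [BMS, 3.21].

**(I3)** Finite projective $\mathbb B_m$-modules satisfy descent and have no higher cohomology on objects of $X_\Delta$ (flat descent and [Mat, Theorem 5.8]). The same holds on $X_v$ [SW, §17.1]. The higher v-cohomology of $\mathcal O^+$ on an affinoid perfectoid is almost zero [Sch, 8.8].

**(I4)** If $H$ is derived $p$-complete and $p^c$ kills $H/p^{c+1}$, then $p^cH=0$. Indeed, $p^cH$ is derived complete and $p$-divisible.

We write $R\langle x\rangle$ for a PD polynomial algebra and $x^{[\alpha]}$ for divided monomials. A cosimplicial group is identified with its unnormalized complex.

## 2. Frames

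### 2.1. Definition and existence

**Definition 2.1.** A *frame* consists of a Noetherian $p$-torsion-free prism $(A,(d))$, elements $T_1,\dots,T_n\in A$ and an integer $0\le r\le n$, such that:

- $\delta(T_i)=0$, and the monomials $T^\alpha$ with $0\le\alpha_i<p$ form a basis of $A/p$ over itself via Frobenius;
- $R=A/d$ is $p$-torsion-free;
- $T_{r+1},\dots,T_n$ are units, and $T_1\cdots T_r$ divides $p$ in $R$.

We give $A$ and $\operatorname{Spf}R$ the log structure with chart $T_1,\dots,T_r$, with $\delta_{\log}=0$ on the chart.

By Kunz's theorem $A/p$ is regular, hence so is $A$. For a maximal ideal $\mathfrak m$ we have $\delta(\mathfrak m^2)\subset\mathfrak m$. Since $\delta(d)$ is a unit, $d\notin\mathfrak m^2$, so $R$ is regular.

The relative Frobenius of $\mathbb F_p[T]\to A/p$ is an isomorphism, so its cotangent complex vanishes. This gives:

**(FE)** If $C$ is complete for an ideal $\mathfrak a\ni p$, then a map $A\to C/\mathfrak a$ has a unique lift to $C$ with prescribed lifts of the images of the $T_i$.

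Applying uniqueness to $W_2(C)$ shows that a map from $A$ to a $p$-complete $\delta$-ring $C$ is a $\delta$-map as soon as $\delta$ kills the images of the $T_i$.

Let $\partial_i=\partial/\partial T_i$, and let $a_i\in R$ be the image of $T_i\partial_id$. The module $\widehat\Omega^1_R(\log)$ has generators $\operatorname{dlog}T_i$ and the single relation $\sum a_i\operatorname{dlog}T_i=0$. Hence
$$\mathfrak d=(a_1,\dots,a_n).$$

**Lemma 2.2.** *Étale locally, $(X,Z)$ has a frame.*

*Proof.* We work near a point $\mathfrak m$ of $\operatorname{Spf}R$, assume that $Z$ has simple normal crossings, and shrink freely. Recall that in a regular $F$-finite ring, elements whose differentials form a basis of $\Omega^1$ form a $p$-basis.

Suppose first that $p\notin\mathfrak m^2R_{\mathfrak m}$. Then $R/p$ is regular. Choose units $T_2,\dots,T_n\in R$ lifting a $p$-basis. The argument for (FE) gives a Frobenius lift with $\varphi(T_i)=T_i^p$. Take $A=R[[u]]$ and $d=u-p$. Put $T_1=u$ and $r=1$ if $\mathfrak m\in Z$, and otherwise put $T_1=1+u$ and $r=0$. The $\delta$-map $u\mapsto0$ sends $d$ to $-p$, so $\delta(d)$ is a unit.

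Now suppose that $p\in\mathfrak m^2R_{\mathfrak m}$. By [Gab, Remark 13.6], $R/p$ is a quotient of a regular $F$-finite ring $\bar Q$. After cutting by regular parameters in the kernel, we may assume that $\bar Q$ and $R$ have the same cotangent space at $\mathfrak m$.

Lift the equations of the branches of $Z$ to $T_1,\dots,T_r\in\bar Q$. They are part of a regular system of parameters, so they extend by units to a $p$-basis. Since $L_{\bar Q/\mathbb F_p[T]}=0$, the ring $\bar Q$ lifts to a $p$-complete $p$-torsion-free ring $Q$. This ring has a Frobenius lift with $\varphi(T_i)=T_i^p$, and a surjection $Q\to R$ sending $T_1,\dots,T_r$ to the chosen equations.

Both $Q$ and $R$ are regular, and the kernel on cotangent spaces is the line spanned by $p$. So the kernel of $Q\to R$ is locally generated by one element $d$, congruent to a unit multiple of $p$ modulo $\mathfrak m_Q^2$. Then $\delta(d)$ is a unit near $\mathfrak m$. Take $A$ to be the $d$-adic completion of $Q$. ∎

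Until §6.3, $X=\operatorname{Spf}R$ is given by a fixed frame and $m<\infty$.

Induction gives
$$\varphi^j(d)=d^{p^j}+p\cdot(\text{unit})\qquad(j\ge1).\tag{2.1}$$
The ring $A/\varphi^j(d)$ is finite free over $R$ via $\varphi^j$, so it is $p$-torsion-free. In this ring, $p$ is a unit multiple of $d^{p^j}$, and $\varphi^l(d)$ is a unit multiple of $d^{p^l}$ for $l<j$. Therefore
$$d\,\varphi(d)\cdots\varphi^{j-1}(d)\ \text{ divides }p\text{ in }A/\varphi^j(d).\tag{2.2}$$

### 2.2. The Čech nerve

**Lemma 2.3.** *For $(B,J)\in X_\Delta$, the coproduct $A\sqcup B$ exists. It is completely faithfully flat over $B$ and commutes with base change in $B$.*

*Proof.* Choose lifts $t_i$ of the images of the $T_i$, in $M_B$ for $i\le r$ and in $B^\times$ for $i>r$. They exist because $(1+J)$-torsors on $\operatorname{Spf}B$ are trivial. For a unit $t$, put $\delta_{\log}(t)=\delta(t)/t^p$. Give $B[w_1^{\pm1},\dots,w_n^{\pm1}]$ the $\delta$-structure
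$$\delta(w_i)=-w_i^p\,\delta_{\log}(t_i)/(1+p\delta_{\log}(t_i)).$$
This says that $\delta_{\log}(t_iw_i)=0$.

Let $C=B[w^{\pm1}]\{(w-1)/J\}^\wedge$, with the log structure pulled back from $B$. By (FE), the rule $T_i\mapsto t_iw_i$ defines a unique map of prisms $A\to C$ over $X$. In any prism receiving maps from $A$ and $B$, the sections $T_i$ and $t_i$ differ by a unique unit $w_i\equiv1\bmod J$. So $C$ is the coproduct.

Flatness and base change follow from (I1). Faithfulness can be checked after base change to $(W(k),p)$, for perfect fields $k$ over $B/(p,J)$. There the Frobenius pullback of $C$ is a completed PD envelope, which is nonzero. ∎

Let $P^k$ be the coproduct of $k+1$ copies of $A$, with vertex maps $q_0,\dots,q_k$. We regard it as an $A$-algebra through $q_0$. Explicitly,
$$P^k=A[w_{il}^{\pm1}]\{x_{il}\}^\wedge,\qquad q_l(T_i)=T_iw_{il},\qquad z_{il}=w_{il}-1,\qquad x_{il}=z_{il}/d,$$
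where $1\le i\le n$, $1\le l\le k$ and $\delta(w_{il})=0$. The ideal $I=dP^\bullet$ is cosimplicial.

A cosimplicial module is *cartesian* if each term is the base change of the degree zero term along each vertex. By Lemma 2.3 and (I3), crystals are the cartesian finite projective modules over $P^\bullet_m=P^\bullet[1/p]/d^m$, and $R\Gamma(X_\Delta,\mathcal M)=\mathcal M(P^\bullet)$.

By (FE), $q_l$ factors through $A[[z]]$. Hence
$$q_l(f)\equiv f+\sum_iz_{il}\,T_i\partial_if\pmod{(z)^2}.\tag{2.3}$$

### 2.3. The Frobenius twist

Let $\Lambda^k$ be the monoid ring over $\mathbb Z$ of
$$\{(m_0,\dots,m_k)\in(\mathbb Z^n)^{k+1}:\ \textstyle\sum_l m_l\in\mathbb N^r\times\mathbb Z^{n-r}\}.$$
Summation over fibres makes $\Lambda^\bullet$ a cosimplicial $\delta$-ring. It maps to $P^\bullet$ by $(m_l)\mapsto T^{\sum m_l}\prod_{l\ge1}w_l^{m_l}$.

Put $D^\bullet=\Lambda^\bullet\otimes_{\varphi,\Lambda^\bullet}P^\bullet$, and define cosimplicial $\delta$-maps
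$$P^\bullet\xrightarrow{\ \kappa\ }D^\bullet\xrightarrow{\ \iota\ }P^\bullet,\qquad\kappa(f)=1\otimes f,\qquad\iota(b\otimes f)=b\varphi(f).$$
Both $\iota\kappa$ and $\kappa\iota$ are the Frobenius. We identify $D^0$ with $A$ through $\iota$. Then $\iota$ is $A$-linear and $\kappa$ is $\varphi$-semilinear.

In $D^k$ we write $w$ and $z$ for $w\otimes1$ and $z\otimes1$. Thus $D^k$ is obtained from $A\otimes_{\varphi,A}P^k$ by adjoining $p$-th roots $w_{il}$ of the $\kappa(w_{il})$. It is $(p,d)$-complete and completely flat over $A$.

**Lemma 2.4.** *There are topological $A$-bases $(e_\alpha)$ of $D^k$ and $(b_\alpha)$ of $P^k$, indexed by $\alpha\in\mathbb N^{nk}$, such that*
$$\iota(e_\alpha)=d^{|\alpha|}b_\alpha,\qquad e_\alpha\equiv z^\alpha/\alpha!,\qquad b_\alpha\equiv x^\alpha/\alpha!\pmod d.$$
*In particular $D^k/d=R\langle z\rangle^\wedge$ and $P^k/d=R\langle x\rangle^\wedge$.*

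*Proof.* We drop the superscript $k$. By complete flatness, $P$, $D$, $P/d$ and $D/d$ are $p$-torsion-free. For each variable $z=z_{il}$, define $g_j\in P$ and $f_j\in D$ by
$$g_0=x,\quad g_{j+1}=-\delta(g_j),\qquad f_0=z,\quad f_{j+1}=\delta(d^{p^j})\kappa(g_j)-\delta(f_j).$$

We claim that $\iota(f_j)=d^{p^j}g_j$. Assume this for $j$. Applying $\kappa$ gives $\varphi(f_j)=\varphi(d^{p^j})\kappa(g_j)$, and so
$$pf_{j+1}=f_j^p-d^{p^{j+1}}\kappa(g_j).\tag{2.4}$$
Applying $\iota$ to (2.4) and dividing by $p$ proves the claim for $j+1$.

For $j\ge1$ we have $\varphi^j(d)\varphi^j(x)=w^{p^j}-1\equiv0\bmod d$. By (2.1), $\varphi^j(x)\equiv0\bmod d$. Now $g_j$ is a rational polynomial without constant term in $x,\varphi(x),\dots$. Hence $\varphi(g_j)\equiv0$, and $pg_{j+1}\equiv g_j^p\bmod d$.

It follows that, modulo $d$, the elements $f_j$ and $g_j$ are $z^{p^j}$ and $x^{p^j}$ divided by $p^{v_p(p^j!)}$. For $h=\sum h_jp^j$ written in base $p$, let $e_h$ and $b_h$ be $\prod f_j^{h_j}$ and $\prod g_j^{h_j}$, multiplied by the unit $p^{v_p(h!)}/h!$. Taking products over the variables gives elements $e_\alpha,b_\alpha$ satisfying the displayed formulas.

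The $g_j$ generate a dense $A$-subalgebra of $P$, so the $b_\alpha$ span $P/(p,d)$.

A map of flat modules over a Noetherian ring is an isomorphism if it is one on all fibres. So we may check the basis assertions modulo $p$, after base change to $W(k')$ for a perfect field $k'$ over $A/(p,d)$. There $d$ is a unit multiple of $p$, and $D$ becomes $W(k')\langle z\rangle^\wedge$ by (I1).

In this ring, (2.4) gives $f_{j+1}\equiv f_j^p/p\bmod p$. By induction $e_\alpha\equiv z^{[\alpha]}\bmod p$, so the $e_\alpha$ form a basis.

Next, $\kappa(g_0)=(w^p-1)/\varphi(d)$ and $\kappa(g_{j+1})=-\delta(\kappa(g_j))$. By induction, $\kappa(g_j)$ is a polynomial in $z$ of degree $p^{j+1}$ whose leading coefficient has valuation $-v_p(p^{j+1}!)$. Thus $\kappa(b_\alpha)$ is a unit multiple of $z^{[p\alpha]}$ plus terms of lower degree. So the $b_\alpha$ are linearly independent modulo $p$. ∎

### 2.4. The group $G$

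All vertex maps $R\to P^k/d$ agree, so $G=\operatorname{Spf}P^1/d=\operatorname{Spf}R\langle x\rangle^\wedge$ is a group over $R$. By (2.3),
$$q_1(d)/d\equiv1+a\cdot x\pmod d.\tag{2.5}$$
The ratios $w$ multiply under composition. The group law is therefore
$$x*x'=x+(1+a\cdot x)x'.$$
Two maps $f,g:A\to B$ in $X_\Delta$ give a point $x_{f,g}\in G(B/J)$, and $x_{f,g}*x_{g,h}=x_{f,h}$.

Cartesian modules over $P^\bullet/d$ are representations of $G$, and the associated complex is the cochain complex $C(G,-)$. A *lattice* will mean a representation of $G$ on a direct summand of a $p$-completed free $R$-module.

### 2.5. The Kummer tower

For $s\ge0$, the data $(A,\varphi^s(d),T,r)$ form another frame. Through $\varphi^s$, its quotient ring is $R_s=R[T^{1/p^s}]$. Put $X_s=\operatorname{Spf}R_s$. The map $X_s\to X$ is finite free, and it is étale on generic fibres.

The constants $a_i$ of this frame are $p^sa_i$. Let $G_s$ be its group. The map of Čech nerves given by $\varphi^s$ on $A$ and by $w\mapsto w^{p^s}$ induces a homomorphism
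$$G_s\to G\otimes_RR_s,\qquad x\mapsto p^sx.\tag{2.6}$$

Let $X_\infty$ be the $\mathbb Z_p(1)^n$-torsor on $X_v$ of compatible systems $T_i^\flat$ of $p$-power roots of the $T_i$. The objects admitting such a system form a covering sieve, so it is enough to define sheaves on them.

For such an object, the log structure of $A_{\inf}(S^+)$ has chart $[T_1^\flat],\dots,[T_r^\flat]$, with $\delta_{\log}=0$. Changing the roots or the local equations multiplies these by unique Teichmüller units. So this log prism is canonical.

The elements of $A_{\inf}(S^+)$ killed by $\delta$ are the Teichmüller lifts. By (FE), maps $f:A\to A_{\inf}(S^+)$ over $X$ therefore correspond to systems of roots. Similarly, maps from $P^k$ correspond to $k+1$ systems of roots.

Put
$$\widetilde R^k=\big(\varinjlim\nolimits_\varphi P^k/\varphi^j(d)\big)^\wedge_p.$$
By (I2), this is a $p$-torsion-free perfectoid ring, and its generic fibre represents the $(k+1)$-fold product $X_\infty^{(k)}$ of $X_\infty$ over $X$. Also $\widetilde R^0=(\varinjlim R_s)^\wedge$.

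## 3. Frobenius is a uniform isogeny

Let $G^\sharp=\operatorname{Spec}\mathbb F_p\langle z_1,\dots,z_n\rangle$, with group law given by multiplication of the $1+z_i$.

**Lemma 3.1.** *Let $\Gamma$ be $G^\sharp$ or $G\otimes R/p^N$. Let $\Omega^\bullet$ be its PD de Rham complex, with the left translation action, and let $M$ be a representation of $\Gamma$.*

1. *There is a natural quasi-isomorphism $C(\Gamma,M)\simeq(M\otimes\Omega^\bullet)^\Gamma$. Evaluation at the identity identifies the term of degree $j$ on the right with $M^{\binom nj}$.*
2. *Let $\operatorname{Fil}^iC(\Gamma,M)$ be spanned by the divided monomials of total degree at least $i$. This subcomplex is acyclic for $i>n$.*

*Proof.* Filter the double complex $C^k(\Gamma,M\otimes\Omega^j)$ by total degree, giving the differentials of the coordinates degree one. The group operations are PD maps preserving the augmentation ideals, so both differentials preserve the filtration.

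For fixed $k$, the homogeneous PD Poincaré lemma shows that $C^k(\Gamma,M)\to C^k(\Gamma,M\otimes\Omega^\bullet)$ is a quasi-isomorphism on every $\operatorname{Fil}^i$.

For fixed $j$, translation gives an $\mathcal O(\Gamma)$-linear equivariant isomorphism
$$M\otimes\Omega^j\cong M_{\rm triv}^{\binom nj}\otimes\mathcal O(\Gamma).$$
The usual contraction for a coinduced module is
$$(hc)(g_1,\dots,g_{k-1})(g)=c(g^{-1},g_1,\dots,g_{k-1})(1),$$
and it preserves the filtration. Hence $\operatorname{Fil}^iC(\Gamma,M\otimes\Omega^j)$ resolves the invariants if $j\ge i$, and is acyclic if $j<i$. Taking $i=0$ gives (1), and taking $i>n$ gives (2). ∎

**Lemma 3.2.** *For any cosimplicial $P^\bullet$-module $M$, the map $M\to\kappa^*M$ is a quasi-isomorphism.*

*Proof.* Let $v=(v_0,\dots,v_k)$ with $v_l\in\{0,\dots,p-1\}^n$. Subtract the vector $p\lfloor\sum_lv_l/p\rfloor$ from the first nonzero $v_l$, and let $\beta_v\in\Lambda^k$ be the resulting monomial. Put $\beta_0=1$. The $\beta_v$ form a basis of $\Lambda^k$ over $\varphi(\Lambda^k)$, and the cofaces act on them by inserting a zero in $v$.

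So the complex $\kappa^*M=\Lambda^\bullet\otimes_\varphi M$ is a direct sum, indexed by the ordered list of the nonzero $v_l$. The empty list gives $M$. A list of length $j\ge1$ gives $M\otimes\bigwedge^j\mathbb Z^{[\bullet]}$, where $\mathbb Z^{[k]}$ is free on the vertices $\epsilon_0,\dots,\epsilon_k$.

For $\gamma:[k]\to[1]$, the maps $\epsilon_l\mapsto\gamma(l)\epsilon_l$ form a cosimplicial homotopy from zero to the identity of $\mathbb Z^{[\bullet]}$. Applying $M\otimes\bigwedge^j(-)$ shows that the summands with $j\geq 1$ are acyclic. ∎

**For the rest of this section, assume that $d\in\varphi^2(A)$.** This holds for the frame of $X_2$.

**Lemma 3.3.** *In $D^k$ we have $q_l(d)-d\in(p^2,d^2)$. Thus $(p,d)$ and $(p^2,d)$ are cosimplicial ideals of $D^\bullet$. If $M$ is a cartesian module over $D^\bullet/(p,d)$, then*
$$\operatorname{Fil}^iM^k=\bigoplus_{|\alpha|\ge i}M^0z^{[\alpha]}$$
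*defines an acyclic subcomplex for $i>n$.*

*Proof.* Write $d=\varphi^2(d')$, and apply $\kappa\varphi$ to (2.3) for $f=d'$. This shows that $q_l(d)-d$ lies in the ideal of $D^k$ generated by the $w_{il}^{p^2}-1$. We have $w^p-1=\varphi(d)\kappa(x)\in(p,d^2)$, so $w^{p^2}-1\in(p^2,d^2)$. This proves the first two assertions.

By Lemma 2.4, $D^k/(p^2,d)=(R/p^2)\langle z\rangle$, which is flat over $\mathbb Z/p^2$. Its PD ideal is the kernel of the codegeneracy to degree zero, so every structure map preserves it. For $f$ in this ideal, the equation $f^p=p!\,\gamma_p(f)$ determines $\gamma_p(f)$ modulo $p$. The structure maps of $D^\bullet/(p,d)$ therefore commute with $\gamma_p$, and hence with all divided powers.

These maps act on the $w_{il}$ as in the nerve of a torus. So the subrings $\mathbb F_p\langle z\rangle\subset D^k/(p,d)$ form the nerve of $G^\sharp$. Since $M^k=M^0\otimes_{\mathbb F_p}\mathbb F_p\langle z\rangle$, the complex $M$ is $C(G^\sharp,M^0)$, with coaction given by the vertex $1$. Now apply Lemma 3.1(2). ∎

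Let $N^i=\iota^{-1}(I^i)$. This is a cosimplicial ideal of $D^\bullet$. By Lemma 2.4 it has the topological basis
$$e_\alpha^{(i)}=d^{\max(i-|\alpha|,0)}e_\alpha.$$

**Proposition 3.4.** *Let $M$ be a cartesian $D^\bullet$-module killed by a power of $(p,d)$. Then $\iota:N^n\otimes_DM\to I^n\otimes_DM$ is a quasi-isomorphism.*

*Proof.* Both sides are exact in $M$, because $N^n$ and $I^n$ are topologically free over $A$. Filtering by powers of $(p,d)$, we may assume that $(p,d)M=0$.

Write $q_l(d)-d=pf+d^2g$ in $D^k$. The ring $D^k/N^1\subset P^k/d$ is $p$-torsion-free, so $f\in N^1$. For $b\in N^i$ and $\mu\in M$, we then have in $N^{i+1}\otimes M$
$$(q_l(d)-d)b\otimes\mu=fb\otimes p\mu+dgb\otimes d\mu=0.$$
Hence multiplication by $d$ defines cosimplicial maps $u:N^i\otimes M\to N^{i+1}\otimes M$. In the same way it defines cosimplicial isomorphisms $u:I^i\otimes M\to I^{i+1}\otimes M$.

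After tensoring with $M$, both $u$ and $\iota$ kill $e^{(i)}_\alpha$ if $|\alpha|>i$. If $|\alpha|\le i$, they send it to $e_\alpha^{(i+1)}$ and $d^ib_\alpha$ respectively. So $\iota$ becomes an isomorphism on the colimits along $u$.

The same formulas show that the multiplication maps to $M$ identify both the kernel and the cokernel of $u:N^i\otimes M\to N^{i+1}\otimes M$ with $\operatorname{Fil}^{i+1}M$. By Lemma 3.3, $u$ is a quasi-isomorphism for $i\ge n$. The proposition follows. ∎

**Proposition 3.5.** *Let $E$ be a cartesian module over $P^\bullet/(p^N,d)$. Then $p^n$ kills the kernel and the cokernel of $H^*(E)\to H^*(E\otimes_P\widetilde R^\bullet)$.*

*Proof.* Let $M$ be a cartesian $P^\bullet$-module killed by a power of $(p,d)$, and let $F:M\to\varphi^*M$ be the canonical map. Proposition 3.4 and Lemma 3.2 give a map, natural in $M$,
$$V:H^*(I^n\otimes\varphi^*M)\cong H^*(N^n\otimes\kappa^*M)\to H^*(\kappa^*M)\cong H^*(M).$$
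The composite $FV$ is induced by the inclusion $I^n\subset P^\bullet$.

Put $E_j=\varphi^{j*}E$. Let $J_j\subset P^\bullet$ be the invertible cosimplicial ideal generated by $(d\,\varphi(d)\cdots\varphi^{j-1}(d))^n$, with $J_0=P^\bullet$. Then
$$J_{j+1}\otimes E_{j+1}=I^n\otimes\varphi^*(J_j\otimes E_j).$$
So we can iterate $V$ to obtain $V^j:H^*(J_j\otimes E_j)\to H^*(E)$. By induction, $F^jV^j$ is induced by $J_j\subset P^\bullet$.

By (2.2), there is a unique element $\sigma_j\in J_j/\varphi^j(d)J_j$ mapping to $p^n\in P^\bullet/\varphi^j(d)$. Uniqueness makes it cosimplicial, so it defines a map $\sigma_j:E_j\to J_j\otimes E_j$. We obtain
$$F^j\circ(V^j\sigma_j)=p^n.$$

For the other composite, consider the map
$$(N^n\otimes\kappa^*J_j)/\varphi^{j+1}(d)\longrightarrow D^\bullet/\varphi^{j+1}(d).$$
It is injective, by the basis of $N^n$ and because $d,\dots,\varphi^j(d)$ are nonzerodivisors modulo $\varphi^{j+1}(d)$. Its image contains $p^n$, by (2.2) and because $d^n\in N^n$.

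The unique preimage of $p^n$ defines a cosimplicial map
$$\tilde\sigma:\kappa^*E_j\to N^n\otimes\kappa^*(J_j\otimes E_j).$$
By uniqueness, $\iota\tilde\sigma=\sigma_{j+1}\iota$, and the composite of $\tilde\sigma$ with $N^n\subset D^\bullet$ is $\kappa^*\sigma_j$. Hence $V\sigma_{j+1}F=\sigma_j$ on cohomology. By induction,
$$(V^j\sigma_j)\circ F^j=\sigma_0=p^n.$$

So $p^n$ kills the kernel and the cokernel of $F^j$, for every $j$. Finally, $\varinjlim E_j=E\otimes_P\widetilde R^\bullet$. ∎

## 4. Proof of Theorem B

A lattice $E$ defines a sheaf $E^+$ on $X_v$. Given a system of roots $f$ on $(S,S^+)$, its value is $E\widehat\otimes_RS^+$. The values for two systems $f,g$ are identified by $x_{f,g}\in G(S^+)$. Over $X_\infty$, the sheaf $E^+$ is a summand of a completed direct sum of copies of $\mathcal O^+$. So its higher cohomology on each $X_\infty^{(k)}$ is almost zero.

Theorem B is the case of finite rank of the following statement.

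**Theorem 4.1.** *For every frame and every lattice $E$, the cohomology of the cone of $C(G,E)\to R\Gamma(X_v,E^+)$ is killed by $p^{6n+2}$.*

*Proof.* Suppose first that $d\in\varphi^2(A)$. Let $\mathcal K$ be the cone of $C(G,E)\to E\widehat\otimes\widetilde R^\bullet$. By Proposition 3.5, $p^{2n}$ kills $H^i(\mathcal K/p^N)$, and this group contains $H^i(\mathcal K)/p^N$. By (I4), $p^{2n}$ kills $H^i(\mathcal K)$.

The cone of $E\widehat\otimes\widetilde R^k\to R\Gamma(X_\infty^{(k)},E^+)$ has almost zero cohomology. So it is unchanged by derived tensor product with $\widetilde R^k/\sqrt{(p)}$, functorially in $[k]$. The totalization of these cones is therefore $\mathbb F_p$-linear. This gives the bound $p^{2n+1}$ when $d\in\varphi^2(A)$.

For a general frame, consider the commutative square
$$\begin{array}{ccc}C(G,E)\otimes_RR_2&\longrightarrow&C(G_2,E\otimes_RR_2)\\ \downarrow&&\downarrow\\ R\Gamma(X_v,E^+)\otimes_RR_2&\longrightarrow&R\Gamma(X_{2,v},E^+).\end{array}$$
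We bound the cohomology of the cones of three of its sides.

*Right side.* The bound is $p^{2n+1}$, by the case just treated.

*Top side.* Apply Lemma 3.1(1) and pass to the limit over $N$. By (2.6), the top map becomes a map of $p$-torsion-free complexes in degrees $0,\dots,n$, equal to multiplication by $p^{2j}$ in degree $j$. The bound is $p^{2n}$.

*Bottom side.* Let $g:X_{2,v}\to X_v$ be the projection. It is finite étale, so $g_*$ is exact. Suppose that
$$f=\sum_{0\le\alpha_i<p^2}f_\alpha T^{\alpha/p^2}\in S\otimes_RR_2$$
is integral over $S^+$. Then
$$p^{2n}T_1\cdots T_nf_\alpha=\operatorname{Tr}\big(f\,T_1\cdots T_nT^{-\alpha/p^2}\big)\in S^+.$$
Since $T_1\cdots T_n$ divides $p$, the injection $E^+\otimes_RR_2\to g_*E^+$ has cokernel killed by $p^{2n+1}$.

The left side therefore has the bound $p^{(2n+1)+2n+(2n+1)}=p^{6n+2}$. Since $R_2$ is finite free over $R$, the theorem follows. ∎

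## 5. Period sheaves and full faithfulness

For a prism $B\in X_\Delta$, put
$$\mathcal P^k(B)=P^k\sqcup B,\qquad\mathcal P^k_m=\mathcal P^k[1/p]/d^m.$$
We use the same symbols for the values on $B=A_{\inf}(S^+)$.

If $B$ receives a map from $A$, then $B\to A\sqcup B$ has a retraction. Hence
$$B\to\mathcal P^\bullet(B)\text{ is a cosimplicial homotopy equivalence.}\tag{5.1}$$

By Lemmas 2.3 and 2.4, $\mathcal P^k/d$ is given by the lattice $P^{k+1}/d$. Its cochain complex resolves $P^k/d$, by (5.1) for $B=P^k$. Theorem 4.1 gives $R\Gamma(X_v,\mathcal P_1^k)=P_1^k$.

Filtering by powers of $d$ shows that $\mathcal P_m^k$ is a sheaf on $X_v$, and that
$$R\Gamma(X_v,M\otimes_{P^k_m}\mathcal P_m^k)=M\tag{5.2}$$
for every finite projective $P^k_m$-module $M$.

Call $W\in\operatorname{Vect}(X_v,\mathbb B_m)$ *admissible* if there is a $\mathcal P^0_m$-linear isomorphism
$$W\otimes_{\mathbb B_m}\mathcal P^0_m\cong M\otimes_{P^0_m}\mathcal P_m^0$$
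with $M$ finite projective over $P^0_m$. By (5.2), $M$ is then $H^0(X_v,W\otimes\mathcal P_m^0)$. In particular, direct summands of admissible objects are admissible.

**Proposition 5.1.** *Realization is an equivalence from crystals onto admissible objects. It preserves cohomology, and it and its inverse are exact.*

*Proof.* Let $\mathcal M$ be a crystal with realization $W$. Evaluation on $P^k\sqcup A_{\inf}(S^+)$ gives
$$W\otimes\mathcal P_m^k=\mathcal M(P^k)\otimes\mathcal P_m^k.\tag{5.3}$$
So $W$ is admissible.

By (5.1) and (5.2), the prismatic cohomology and the v-cohomology of $\mathcal M\otimes\mathcal P_m^k$ are both $\mathcal M(P^k)$. By (5.1), $\mathcal M\otimes\mathcal P_m^\bullet$ resolves $\mathcal M$ on $X_\Delta$ and resolves $W$ on $X_v$. Thus $R\Gamma(X_\Delta,\mathcal M)\to R\Gamma(X_v,W)$ is an isomorphism. Applying this to internal Homs gives full faithfulness.

Now let $W$ be admissible, and put $M^k=H^0(X_v,W\otimes\mathcal P_m^k)$. Base change the trivialization along the vertex $l:\mathcal P^0\to\mathcal P^k$. Then (5.2) gives $M^k=M^0\otimes_{q_l}P^k_m$ and $M^k\otimes\mathcal P^k_m=W\otimes\mathcal P_m^k$. So $M^\bullet$ is cartesian and defines a crystal.

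If $W'$ is the realization of this crystal, (5.3) gives $W'\otimes\mathcal P_m^\bullet\cong W\otimes\mathcal P_m^\bullet$. Hence $W'\cong W$ by (5.1).

Realization is clearly exact. Its inverse is exact because $H^1$ vanishes in (5.2). ∎

**Lemma 5.2.** *$W$ is admissible if and only if $W_1=W\otimes\mathbb B_1$ is admissible.*

*Proof.* One direction is clear. Suppose that $W_1\otimes\mathcal P^0_1\cong M_1\otimes\mathcal P_1^0$, and put $\mathcal F=W\otimes\mathcal P_m^0$. For $j<m$, the quotient $d^j\mathcal F/d^{j+1}\mathcal F$ is $M_1\otimes\mathcal P_1^0$, which has no higher cohomology. Hence $H^0(\mathcal F)\to M_1$ is surjective.

Lift $M_1$ to a finite projective $P_m^0$-module $M$, and lift $M\to M_1$ to a map $M\to H^0(\mathcal F)$. The resulting map $M\otimes\mathcal P_m^0\to\mathcal F$ of finite projective modules is an isomorphism modulo the nilpotent element $d$. So it is an isomorphism. ∎

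## 6. The essential image

By Lemma 5.2, we may now take $m=1$.

### 6.1. Every bundle is admissible high in the tower

**Proposition 6.1.** *Every $W\in\operatorname{Vect}(X_v,\mathbb B_1)$ is admissible on $X_s$ for some $s$.*

*Proof.* Put $c=6n+2$ and $N=2c+1$.

By approximating an idempotent matrix, we see that the projective module $W(X_\infty)$ descends to some $R_s[1/p]$. Add to $W|_{X_s}$ the v-bundle attached to a complementary projective module. We may then assume that $W(X_\infty)$ is free, of rank $h$ say.

Choose a basis. The descent datum is then a matrix $U$ on $X_\infty\times_{X_s}X_\infty$, equal to $1$ on the diagonal. As $s$ grows, these products form a decreasing family of closed subspaces whose intersection is the diagonal. By quasi-compactness, $U\equiv1\bmod p^N\mathcal O^+$ for $s$ large. So on $X_s$ the bundle $W$ has a locally free $\mathcal O^+$-model $W^+$ with $W^+/p^N$ free.

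Let $\mathcal Q$ be the integral period sheaf $\mathcal P^0/\mathcal I$ for the frame of $X_s$. By Theorem 4.1, $p^c$ kills $H^j(X_{s,v},\mathcal Q)$ for $j\ge1$. **The exponent $c$ does not depend on $s$.**

Put $\mathcal F=W^+\otimes\mathcal Q$. The group
$$H^1(\mathcal F)/p^N\subset H^1(\mathcal F/p^N)=H^1(\mathcal Q/p^N)^h$$
is killed by $p^{2c}$. The complex $R\Gamma(\mathcal F)$ is derived $p$-complete, as one sees on the Čech nerve of $X_\infty$. By (I4), $p^{2c}$ kills $H^1(\mathcal F)$.

Take a basis of $W^+/p^N$. For each basis vector, the obstruction to lifting its image in $H^0(\mathcal F/p)$ to $H^0(\mathcal F)$ is $p^{N-1}$ times the obstruction to lifting it from $H^0(\mathcal F/p^N)$. So it vanishes. The lifts form a basis of $\mathcal F$, because $\mathcal Q$ is $p$-complete. ∎

### 6.2. Sen weights

A $\mathbb B_1$-crystal is a finite projective $R[1/p]$-module $M$ together with a series
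$$\rho(x)=\sum_\alpha\rho_\alpha x^{[\alpha]},\qquad\rho_\alpha\in\operatorname{End}(M),$$
such that $\rho_\alpha\to0$, $\rho_0=1$ and $\rho(x*x')=\rho(x)\rho(x')$.

Let $1_i$ be the $i$-th unit multi-index, and put $\Theta_i=\rho_{1_i}$. Differentiating the last identity in $x_i$ at $x=0$ gives
$$\rho_{\alpha+1_i}=(\Theta_i-|\alpha|a_i)\rho_\alpha.\tag{6.1}$$
In particular $[\Theta_i,\Theta_j]=a_i\Theta_j-a_j\Theta_i$.

**Lemma 6.2.** *At every test point $y$, the vector $a(y)$ is nonzero. Let $W$ be the realization of $(M,\rho)$, and let $\lambda_1,\dots,\lambda_h$ be the Sen weights of $y^*W$. Then the eigenvalues of $\Theta_i(y)$ are $a_i(y)\lambda_1,\dots,a_i(y)\lambda_h$.*

*Proof.* Let $C$ be the completion of $\overline L$, and choose a system of roots $f:A\to A_{\inf}(\mathcal O_C)$. For $\sigma\in G_L$, put $c(\sigma)=x_{f,\sigma f}$. Then $y^*W=M\otimes_RC$, with cocycle $\rho(c(\sigma))$. The coordinates of $c$ are constant multiples of the Kummer cocycles of the $T_i$. So $c(\sigma)\to0$ as $\sigma\to1$.

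Let $\omega\ne0$ be the class of $f(d)$ in $t\mathbf B^+_{\rm dR}/t^2\mathbf B^+_{\rm dR}=C(1)$. By (2.5),
$$1+a(y)\cdot c(\sigma)=\sigma(\omega)/\omega.$$
Since $C(1)^{G_L}=0$ [Tate], we get $a(y)\neq0$.

Regard $a=a(y)$ as a linear form on $L^n$. The $\Theta_i(y)$ define a representation of the Lie algebra $L^n$ with bracket $[v,v']=a(v)v'-a(v')v$. Its derived algebra is $\ker a$, which is abelian.

By Lie's theorem, after a finite extension of $L$, the $\Theta_i(y)$ are simultaneously triangular. Their diagonal entries have the form $a_i\lambda$, with $\lambda$ independent of $i$. By (6.1), $\rho(x)$ is triangular with diagonal entries $(1+a\cdot x)^\lambda$.

On a small open subgroup of $G_L$, the representation $y^*W$ is therefore an iterated extension of lines with cocycles $(\sigma(\omega)/\omega)^\lambda$. Shrink the subgroup and scale $\omega$ by an element of $\overline L^\times$, so that $\omega=bt$ with $b\in C$ close to $1$. The cocycle becomes $\chi(\sigma)^\lambda\sigma(b^\lambda)/b^\lambda$, where $\chi$ is the cyclotomic character. Its Sen weight is $\lambda$. ∎

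### 6.3. Proof of Theorem A

By (I3), both categories and both cohomology theories satisfy étale descent on $X$. The conditions on test points pass to étale covers, since test points lift after a finite extension of $L$. By Lemma 2.2, we may therefore assume that $X$ has a frame.

The case $m=\infty$ follows from the finite cases by taking limits. Here one uses that the sheaves involved are acyclic on objects and have surjective transition maps.

Part (1) is Proposition 5.1. For part (2), we take $m=1$ by Lemma 5.2.

**(a) ⇒ (b).** By (6.1), $\prod_{j<k}(\Theta_i-ja_i)\to0$ as $k\to\infty$. Given $y$, choose $i$ such that $a_i(y)$ generates $\mathfrak d\mathcal O_L$. For each Sen weight $\lambda$, Lemma 6.2 gives
$$\prod_{j<k}a_i(y)(\lambda-j)\to0.$$
So some factor has absolute value less than $1$. This is the required condition.

**(b) ⇒ (c).** The local ring at a generic point of the special fibre is a discrete valuation ring. It embeds in a complete one with perfect residue field, so the required test points exist.

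**(c) ⇒ (a).** By Propositions 6.1 and 5.1, $W|_{X_s}$ is the realization of a representation $(M,\rho_s)$ of $G_s$, for some $s$.

*Step 1: extension to $G$.* Consider the formal series $\rho(x)=\rho_s(x/p^s)$. By (2.6), it satisfies $\rho(x*x')=\rho(x)\rho(x')$ formally, for the group law of $G$. So its coefficients $\rho_\alpha$ satisfy (6.1), with $\Theta_i=\rho_{1_i}$. We show that they tend to zero.

By Lemma 6.2 for $X_s$, the eigenvalues of $\Theta_i$ at a test point $y$ of $X_s$ are the $a_i(y)\lambda$, where $\lambda$ runs over the Sen weights. Suppose $W$ is nearly de Rham at the image of $y$ in $X$. Then $a_i(y)\lambda\equiv ja_i(y)\bmod\mathfrak m_{\overline L}$ for some integer $j$. Hence the eigenvalues of $\Theta_i(y)$ are integral, and at $y$ the eigenvalues of
$$\eta_i=\Theta_i^p-a_i^{p-1}\Theta_i$$
lie in $\mathfrak m_{\overline L}$.

The ring $R_s$ is finite flat over $R$. So after finite extensions of $L$, the test points given in (c) lift to test points over every generic point of $\operatorname{Spec}R_s/p$. Since $R_s$ is normal, we obtain:

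$(\ast)$ The characteristic polynomial of $\Theta_i$ has coefficients in $R_s$. The non-leading coefficients of the characteristic polynomial of $\eta_i$ lie in $\sqrt{pR_s}$.

If $X$ is of finite type over $\mathcal O_K$, the maximum principle gives $(\ast)$ from the test points with $L/K$ finite. The rest of the proof uses only $(\ast)$, so this will also prove the last sentence of the theorem.

By Cayley–Hamilton, $R_s[\Theta_i]$ is finite over $R_s$, and $\eta_i$ is nilpotent in it modulo $p$. A product of $p$ consecutive factors $\Theta_i-ja_i$ is congruent to $\eta_i$ modulo $p$. So a product of $k$ consecutive factors lies in $p^{\nu(k)}R_s[\Theta_i]$, where $\nu(k)\to\infty$ independently of the starting index.

By (6.1), $\rho_\alpha$ is a product of $n$ such blocks, of lengths $\alpha_1,\dots,\alpha_n$. Hence $\rho_\alpha\to0$. Thus $\rho$ is a representation of $G\otimes_RR_s$ whose restriction along (2.6) is $\rho_s$.

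*Step 2: trivialization over $X_s$.* Let $\mathcal P=\mathcal P_1^0$ be the period sheaf of the original frame. Let $(S,S^+)$ lie over $X_s$, and let $f$ be a system of roots extending the given $p^s$-th roots. Let $q:A\to A\sqcup A_{\inf}(S^+)$ be the first inclusion.

The system $f$ identifies $(W\otimes\mathcal P)(S)$ with $M\otimes_{R_s}\mathcal P(S)$. So we get an isomorphism
$$\rho(x_{f,q}):M\otimes_{R_s}\mathcal P(S)\xrightarrow{\ \sim\ }(W\otimes\mathcal P)(S).$$
Replacing $f$ by $f'$ changes the identification by $\rho(x_{f',f})$. Since $\rho(x_{f',f})\rho(x_{f,q})=\rho(x_{f',q})$, the isomorphism does not depend on $f$. Hence
$$(W\otimes\mathcal P)|_{X_s}\cong M\otimes_{R_s}\mathcal P|_{X_s}.\tag{6.2}$$

*Step 3: descent to $X$.* The map $X_s\to X$ is finite étale on generic fibres. So for every sheaf $\mathcal F$ of $\mathbb B_1$-modules on $X_v$,
$$H^0(X_{s,v},\mathcal F)=H^0(X_v,\mathcal F)\otimes_RR_s.$$
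By (5.2), this gives $H^0(X_{s,v},\mathcal P)=R_s[1/p]$.

Put $M_0=H^0(X_v,W\otimes\mathcal P)$. Taking sections in (6.2) gives $M_0\otimes_RR_s=M$. By faithfully flat descent, $M_0$ is finite projective over $R[1/p]$. The map $M_0\otimes\mathcal P\to W\otimes\mathcal P$ is an isomorphism, because it becomes (6.2) on the cover $X_s$.

So $W$ is admissible, and Proposition 5.1 gives (a). ∎
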